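\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Almost vertex-isoperimetric subsets of the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp, dimension-free stability theorem for Harper's vertex-isoperimetric inequality. If \(A\subset\{0,1\}^n\) has measure \(\mu\le 1/2\), and its vertex-boundary is at most \(1+\delta\) times the minimum for its size, then \(A\) differs from a Hamming ball in at most
\[C\sqrt{(\delta+1/n)\log(1/\mu)}\;|A|\]
points, where \(C\) is an absolute constant. Up to constant factors, this is best possible from \(\delta\) of order \(1/n\), where the earlier stability theorems stop, to \(\delta\) of order \(1/\log(1/\mu)\), where stability fails. The case \(\mu=1/2\) answers a question of Keevash and Long.
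\end{abstract}

\section{Introduction}
Two points of the discrete cube \(\{0,1\}^n\) are \emph{adjacent} if their Hamming distance \(|z-z'|\) is 1. The \emph{measure} of a set \(A\subset\{0,1\}^n\) is \(\mu=|A|/2^n\), and its \emph{vertex-boundary} \(\partial_vA\) consists of the points outside \(A\) which have a neighbour in \(A\). By a \emph{Hamming ball} with centre \(v\), we mean any set \(B\) satisfying
\[\{z:\ |z-v|<r\}\subset B\subset\{z:\ |z-v|\le r\}\]
for some integer \(r\). Harper's theorem \cite{harper} states that, for every size, some Hamming ball of that size has the smallest possible vertex-boundary. It gives the exact form of concentration of measure in the cube.

Must a set with almost minimal boundary resemble a minimiser? For the \emph{edge}-boundary, this is well understood. Friedgut, Kalai and Naor \cite{fkn} treated sets of measure \(1/2\). Ellis \cite{ellis} treated all measures: if \(A\) sends at most \(|A|(\log_2(1/\mu)+\epsilon)\) edges to its complement, and \(\epsilon\) is small, then \(A\) is close to a subcube, with relative error \(O(\epsilon/\log(1/\epsilon))\). Thus the boundary may exceed the isoperimetric bound by a factor \(1+\epsilon/\log_2(1/\mu)\), whatever the dimension. This result was extended in \cite{ekl,kledge,kelif}.

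For the vertex-boundary, stability theorems were proved by Keevash and Long \cite{kl}, and independently by Przykucki and Roberts \cite{pr}. They describe \(A\) very precisely, up to a small fraction of one layer of the cube. However, unless \(\mu\) is exponentially small in \(n\), they require the boundary to be within a factor \(1+O(1/n)\) of the minimum. Keevash and Long raised the question of a dimension-free version: is a set of measure \(1/2\), whose vertex-boundary is within a factor \(1+o(1)\) of the minimum, within \(o(2^n)\) of a Hamming ball?

We answer this question for all measures at once, and with the optimal error term. Our main result (Theorem \ref{thm:main}) says that if \(\mu\le1/2\) and \(|\partial_vA|\) is at most \(1+\delta\) times the minimum, then
\begin{equation}\label{eq:main}
|A\Delta B|\le C\sqrt{(\delta+1/n)\log(1/\mu)}\;|A|
\end{equation}
for some Hamming ball \(B\). So the factor one can afford is \(1+\epsilon/\log(1/\mu)\), just as in Ellis' theorem, but the error is now of order \(\sqrt\epsilon\). Balls which ignore some of the coordinates show that neither of these can be improved (Remark \ref{rem:sharp}). The bound (\ref{eq:main}) has content when \(\mu\ge e^{-cn}\); smaller sets, and deficits below \(1/n\), are the subject of \cite{kl,pr}.

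The square root also appears in the sharp stability theorem of Fusco, Maggi and Pratelli \cite{fmp} in Euclidean space. In Gaussian space, dimension-free stability was proved by Mossel and Neeman \cite{mn}, improved by Eldan \cite{eldan}, and made sharp by Barchiesi, Brancolini and Julin \cite{bbj}. We do not use these results. (Every half-space is extremal in Gaussian space, whereas in the cube we must show that almost all coordinates carry the same weight.)

Our proof has three steps. First, we replace Harper's bound by a smooth function which satisfies the inductive inequality exactly, in the spirit of Bobkov \cite{bobkov}. Second, we reveal the coordinates of a random point in a random order, and add up the losses in the induction. This shows that a typical section of \(A\) has almost the barycentre of a ball, which settles the problem for monotone sets. The idea of accumulating an isoperimetric deficit along a random process, and comparing it with the barycentre, is due to Eldan \cite{eldan}; see \cite{eg} for pathwise arguments in the cube. Third, we show that the centres of these balls agree with one another. The obstacle is that \(A\) might resemble a union of several balls, much as mixtures obstruct stability in the logarithmic Sobolev inequality \cite{els}. We rule this out by two entropy arguments.

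\section{Main results}
Logarithms are natural from now on. The letters \(c,C\) denote positive absolute constants. We write \(X\lesssim Y\) for \(X\le CY\), and \(X\asymp Y\) for \(X\lesssim Y\lesssim X\). Positive and negative parts are denoted by \(x^+\) and \(x^-\). For \(A\subset\{0,1\}^d\), put
\[b(A)=2^{-d}|\partial_vA|,\qquad a_i(A)=2^{-d}\sum_{z\in A}(1-2z_i).\]
If \(A\) has measure \(u\), then its two sections in direction \(i\) have measures \(u\pm a_i(A)\).

Let \(p_d(j)=2^{-d}\binom dj\) and \(P_d(k)=\sum_{j\le k}p_d(j)\). Call \(u\) \emph{moderate} if \(e^{-d/100}\le u\le1/2\). For such \(u\), define \(r\), \(\lambda\) and \(y_j\) by
\[P_d(r-1)<u\le P_d(r),\qquad \lambda=\sqrt{\log(1/u)/d},\qquad y_j=\lambda(j-r).\]
We need the following standard binomial estimates. We have \(d/3\le r\le d/2\) and \(d/2-r\lesssim\lambda d\), and
\begin{equation}\label{eq:bin}
p_d(j)\lesssim\lambda u\,e^{Cy_j^+-cy_j^-}\ \text{ for all }j,\qquad p_d(j)\gtrsim\lambda u\ \text{ if }-1\le y_j\le0 .
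\end{equation}

Let \(M_d\) be the piecewise linear function with \(M_d(P_d(k))=p_{d-1}(k)/2\) for \(-1\le k\le d\). Its slope on \([P_d(k-1),P_d(k)]\) is \(1-2k/d\). Hence \(M_d(u)=\frac1d\sum_ia_i(B)\) for any ball \(B\) with centre \(0\) and measure \(u\).

We now define the smooth isoperimetric function. Let \(S\sim\mathrm{Bin}(d,1/2)\), and let \(\xi\) be an independent standard Gaussian, with density \(\phi\). Let \(F_d\) and \(f_d\) be the distribution function and the density of \(S+\xi\). For \(u=F_d(x)\), put
\[I_d(u)=F_d(x+1)-F_d(x),\qquad K_d(u)=\tfrac12\big(F_{d-1}(x)-F_{d-1}(x-1)\big),\]
and let both functions vanish at \(0\) and \(1\). Since \(F_d(x)=\frac12(F_{d-1}(x)+F_{d-1}(x-1))\), the numbers \(u\pm K_d(u)\) are \(F_{d-1}(x)\) and \(F_{d-1}(x-1)\). It follows that
\begin{equation}\label{eq:pascal}
h_d(u)=\tfrac12h_{d-1}(u+K_d(u))+\tfrac12h_{d-1}(u-K_d(u))\qquad\text{for }h=I\text{ and }h=K.
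\end{equation}

\begin{lemma}\label{lem:profile}
The functions \(I_d\) and \(K_d\) are concave, and \(K_d\) is increasing on \([0,1/2]\). For large \(d\), the following also hold.
\begin{enumerate}
\item If \(u=F_d(x)\) with \(d/5\le x\le4d/5\), then
\[I_d(u)\asymp K_d(u)\asymp p_d(\lfloor x\rfloor),\qquad -I_d''(u)\asymp-K_d''(u)\asymp\frac1{dK_d(u)},\]
and \(|K_d'(u)|\lesssim(1+|x-d/2|)/d\).
\item If \(u=F_d(x)\) is moderate, then \(d/4\le x\le d/2\), \(K_d(u)\asymp\lambda u\), and \(M_d(u)\le(1+C/d)K_d(u)\). If also \(2^du\) is an integer, then some set \(B\) of measure \(u\) has \(b(B)\le(1+C/d)I_d(u)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\hat I_d\) be the piecewise linear function with \(\hat I_d(P_d(k))=p_d(k+1)\) for \(-1\le k\le d\); its slopes are \((d+1)/(k+1)-2\). With \(V=P_d(\lfloor x-\xi\rfloor)\), we have
\begin{equation}\label{eq:avg}
u=\E V,\qquad I_d(u)=\E\hat I_d(V),\qquad K_d(u)=\E M_d(V).
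\end{equation}
Write \(\E_x\) for expectation when \(\P(S=j)\) is proportional to \(p_d(j)\phi(x-j)\). Differentiating (\ref{eq:avg}) in \(x\) gives
\[K_d'(u)=\E_x\Big[1-\frac{2S}d\Big],\qquad I_d'(u)=\E_x\Big[\frac{d+1}{S+1}\Big]-2+\frac{2^{-d}\phi(x+1)}{f_d(x)}.\]
We have \(\frac{d}{dx}\E_x\psi(S)=\mathrm{Cov}_x(\psi(S),S)\), and \(\phi(x-j)/\phi(x+1)\) increases with \(x\) for \(j\ge0\). So both derivatives are decreasing. By symmetry, \(K_d'(1/2)=0\).

Suppose \(d/5\le x\le4d/5\), and let \(k=\lfloor x\rfloor\). Consecutive values of \(p_d\) near \(k\) have bounded ratio, so log-concavity gives \(p_d(j)\le C^{|j-k|}p_d(k)\). Hence \(f_d(x)\), \(I_d(u)\) and \(K_d(u)\) are all of order \(p_d(k)\). Moreover, under \(\E_x\), the value \(j\) has probability \(O(e^{-(j-x)^2/4})\), and each of \(k,k+1\) has probability at least \(c\). Therefore both covariances are of order \(-1/d\). The last term of \(I_d'\) has \(x\)-derivative \(O(e^{-cd^2})\). Since \(du/dx=f_d(x)\), part 1 follows.

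Let \(g\) be \(\hat I_d\) or \(M_d\), and let \(\ell\) be a tangent line to the concave function \(g\) at \(P_d(k)\). If \(|\xi|\le d/10\), then \(|V-P_d(k)|\le C^{|\xi|+1}p_d(k)\), and the slope of \(g\) varies by \(O((|\xi|+1)/d)\) between these two points. Larger values of \(|\xi|\) have probability \(O(e^{-cd^2})\). Thus
\begin{equation}\label{eq:jensen}
0\le g(u)-\E g(V)\le\E[\ell(V)-g(V)]\lesssim p_d(k)/d .
\end{equation}
Now let \(u\) be moderate. Then \(d/4\le x\le d/2\), as \(F_d(d/4)\le e^{-d/10}\) and \(F_d(d/2)=1/2\). Since \(M_d(u)\asymp p_d(r)\asymp\lambda u\), the claims about \(K_d\) follow from (\ref{eq:jensen}).

Finally, let \(W=\{z:\sum_iz_i2^{-i}\ge\theta\}\), and let \(\gamma_j\) be its density in the layer \(\{|z|=j\}\). Choose \(\theta\) so that \(B=\{|z|<r\}\cup\{z\in W:|z|=r\}\) has measure \(u\). As \(W\) is increasing,
\[b(B)\le(1-\gamma_r)p_d(r)+\gamma_{r+1}p_d(r+1)=\hat I_d(u)+(\gamma_{r+1}-\gamma_r)p_d(r+1).\]
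Take a uniform point \(z\) of layer \(r\), and change a uniformly chosen zero coordinate \(i\) to 1. Then \(\gamma_{r+1}-\gamma_r\) is the probability that this step enters \(W\). It can do so only if \(z_1,\ldots,z_{i-1}\) are the first binary digits of \(\theta\). Hence
\[\gamma_{r+1}-\gamma_r\le\frac1{d-r}\sum_{i=1}^d(4/5)^{\min\{i-1,\lfloor d/6\rfloor\}}\lesssim\frac1d ,\]
and (\ref{eq:jensen}) completes the proof.
\end{proof}

For \(A\subset\{0,1\}^d\) of measure \(u\), define the \emph{deficit} \(G(A)=b(A)-I_d(u)\).

\begin{lemma}\label{lem:deficit}
We have \(G(A)\ge0\). For each \(i\), the mean of \(b\) over the two sections in direction \(i\) is at most \(b(A)\), and
\[|a_i(A)|\le b(A),\qquad |a_i(A)|\le K_d(u)+2G(A).\]
\end{lemma}
\begin{proof}
Use induction on \(d\); for \(d=0\) the deficit is zero. Write \(a=|a_i(A)|\) and \(K=K_d(u)\), and let \(A_\pm\) be the sections of measure \(u\pm a\). The boundary of \(A\) contains the boundary of each section, and also a copy of \(A_+\setminus A_-\) on the side of \(A_-\). So
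\[b(A)\ge\tfrac12b(A_+)+\tfrac12b(A_-),\qquad b(A)\ge\tfrac12b(A_+)+a.\]
If \(a\le K\), then the first inequality, concavity and (\ref{eq:pascal}) give \(b(A)\ge I_d(u)\). If \(a>K\), we use the second. Since \(s+I_{d-1}(s)\) is increasing in \(s\), and \(\frac12I_{d-1}(u+K)+K=I_d(u)\), we obtain \(b(A)\ge I_d(u)+(a-K)/2\).
\end{proof}

Next, we examine sets whose barycentre is almost that of a ball. Let \(A\subset\{0,1\}^d\) have moderate measure \(u\), and let \(B\) be a ball of the same size with centre \(v\). Define
\begin{equation}\label{eq:D}
D_v(A)=\frac{\lambda}{|A|}\sum_{z\in A\Delta B}\big||z-v|-r\big|=\frac{\lambda d}{2u}\Big(M_d(u)-\frac1d\sum_i(-1)^{v_i}a_i(A)\Big).
\end{equation}
Put \(D(A)=\min_vD_v(A)\); the minimum is attained when each \((-1)^{v_i}\) is the sign of \(a_i(A)\). Write \(m(\Gamma)\) for the mean of the vector \(Z=(1-2z_i)_{i}\) over \(z\in\Gamma\), and \(H\) for the binary entropy function.

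\begin{lemma}\label{lem:bary}
In this situation, \(|A\Delta B|\lesssim(\sqrt{D_v(A)}+\lambda)|A|\). Moreover, if \(\Gamma\subset A\) and \(|\Gamma|=\gamma|A|\) with \(0<\gamma<1\), then
\begin{equation}\label{eq:split}
\gamma(1-\gamma)\,\|m(\Gamma)-m(A\setminus\Gamma)\|_2^2\lesssim H(\gamma)+D_v(A).
\end{equation}
\end{lemma}
\begin{proof}
Take \(v=0\), and write \(D=D_0(A)\) and \(y=\lambda(|z|-r)\). For \(0<h\le1\), there are \(O((h+\lambda)|A|)\) points with \(|y|\le h\), by (\ref{eq:bin}). At most \(D|A|/h\) other points lie in \(A\Delta B\). Optimising over \(h\) gives the first claim, which is trivial if \(D>1\).

For the second, let \(m_*=(1-2r/d)\mathbf 1\). Let \(z\) be uniform in \(\Gamma\), and put \(R=\log(e/\gamma)+\E y^+\). We will show that
\begin{equation}\label{eq:R}
\|m(\Gamma)-m_*\|_2^2\lesssim R.
\end{equation}
Since \(\gamma\E y^+\le D\), applying this to \(\Gamma\) and to \(A\setminus\Gamma\) gives (\ref{eq:split}).

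Let \(\pi_j=\P(|z|=j)\), and let \(\Lambda=\sum_j\pi_j\log\frac{p_d(j)}{\gamma u\pi_j}\ge0\). This is the mean relative entropy of \(z\) within its layer. By Jensen's inequality, \(\sum_j\pi_j\log(\lambda e^{-c|y_j|/2}/\pi_j)\le C\). Together with (\ref{eq:bin}), this yields
\[\Lambda\le\log(1/\gamma)+C+C\E y^+-\tfrac c2\E y^-.\]
Hence \(\Lambda+\E|y|\lesssim R\).

The coordinates of a uniform point of a layer are negatively associated \cite{jp}. So, if \(\theta\perp\mathbf1\), the mean of \(e^{\langle\theta,Z\rangle}\) over any layer is at most \(e^{\|\theta\|_2^2}\). (Separate the positive and negative entries of \(\theta\) by Cauchy--Schwarz, and apply Hoeffding's lemma to each coordinate.) By Jensen's inequality, \(\langle\theta,m(\Gamma)\rangle\le\Lambda+\|\theta\|_2^2\). Thus the component of \(m(\Gamma)\) orthogonal to \(\mathbf1\) has squared length at most \(4\Lambda\).

The component of \(m(\Gamma)-m_*\) along \(\mathbf1\) has length \(2|\E y|/\sqrt{\log(1/u)}\). This length is also at most \(\|m(\Gamma)\|_2+\|m_*\|_2\lesssim\sqrt{\log(1/(\gamma u))}\), by the same exponential moment argument on the whole cube. If \(\gamma\ge u\), multiply these two bounds; otherwise, square the second. This proves (\ref{eq:R}).
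\end{proof}

We now fix the set to be studied. Until the proof of Theorem \ref{thm:main} is complete, \(A\subset\{0,1\}^n\) has measure \(\mu\le1/2\), and we assume that
\begin{equation}\label{eq:setup}
b(A)\le(1+\delta)I_n(\mu),\qquad\delta\ge1/n,\qquad\epsilon:=\delta L\le\epsilon_0,\qquad\text{where }L=\log(1/\mu).
\end{equation}
Here \(\epsilon_0\) is a small absolute constant, chosen after all the others. In particular, \(n\) is large and \(L\le\epsilon_0n\). We write \(\lambda=\sqrt{L/n}\) and \(\alpha=K_n(\mu)\asymp\lambda\mu\).

Reveal the coordinates of a uniform point \(z\in\{0,1\}^n\) in an independent, uniformly random order. Let \(\F_t\) record the first \(t\) coordinates and their values, and let \(A_t\) be the corresponding section of \(A\), of dimension \(n-t\). Let \(u_t=F_{n-t}(x_t)\) be its measure, and put
\[b_t=b(A_t),\quad\beta_t=I_{n-t}(u_t),\quad G_t=b_t-\beta_t,\quad\alpha_t=K_{n-t}(u_t),\quad a_t(j)=a_j(A_t).\]
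For each fixed order, \(u_t\) is a martingale, as is \(a_t(j)\) until \(j\) is revealed, and \(b_t\) is a supermartingale. From now on, \(i\) denotes the last coordinate in the order; given \(\F_t\), it is uniform among those not yet revealed. Define
\[U_t=\E|a_t(i)|,\qquad e_t=\E\big[\,|\alpha_t-|a_t(i)||\ \big|\ \F_t\big].\]
Note that \(U_t\) is non-decreasing, and that \(U_0=\frac1n\sum_j|a_j(A)|\).

Let \(T\) be the first time at which \(x_t\notin[\frac14(n-t),\frac34(n-t)]\) or \(G_t>c_1\alpha_t\). By Lemmas \ref{lem:profile} and \ref{lem:deficit}, we may choose the absolute constant \(c_1\) so that, whenever \(t<T\) and \(t\le n/2\),
\begin{equation}\label{eq:step}
|a_t(j)|\le1.1\alpha_t\ \text{ for all }j,\qquad x_t-2\le x_{t+1}\le x_t+1 .
\end{equation}
The derivative of \(\frac12(h(u+a)+h(u-a))\) in \(a\) is \(a\) times an average of \(h''\). So (\ref{eq:pascal}) and Lemma \ref{lem:profile} show that, for such \(t\), if \(j\) is the next coordinate, then
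\begin{equation}\label{eq:drift}
\E[\alpha_{t+1}\mid\F_t,j]-\alpha_t=\frac{\vartheta}n\big(\alpha_t-|a_t(j)|\big),\qquad
\E[\beta_{t+1}\mid\F_t,j]-\beta_t=\frac{\vartheta'}n\big(\alpha_t-|a_t(j)|\big)
\end{equation}
for some random \(\vartheta,\vartheta'\in[c,C]\).

\begin{lemma}\label{lem:process}
We have
\begin{equation}\label{eq:budget}
\E[b_T+\alpha_T;\,T\le n/2]+\frac1n\sum_{s<\lfloor n/2\rfloor}\E[e_s;\,s<T]\lesssim\delta\alpha .
\end{equation}
Moreover, for \(1\le t\le n/2\),
\begin{equation}\label{eq:U}
|U_t-\alpha|+\E[e_t;\,t<T]\lesssim\delta\alpha n/t .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:deficit}, \((|a_t(j)|-\alpha_t)^+\le2G_t\). Hence (\ref{eq:drift}) gives
\[\E[G_{t+1}\mid\F_t]\le(1+C/n)G_t-ce_t/n\qquad\text{when }t<T.\]
Since \(G_0\lesssim\delta\alpha\), iteration bounds the sum in (\ref{eq:budget}), and shows that \(\E G_{t\wedge T}\lesssim\delta\alpha\) for \(t\le n/2\).

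We have \(T\ge1\). If \(T\le n/2\), then \(\beta_T\asymp\alpha_T\) by (\ref{eq:step}). Also, either \(\alpha_T\lesssim G_T\), or \(x_T\) has left its interval, in which case \(\alpha_T\lesssim e^{-cn}\lesssim\delta\alpha\). This proves (\ref{eq:budget}).

It follows from (\ref{eq:drift}) and (\ref{eq:budget}) that \(\E[\alpha_t;\,t<T]=\alpha+O(\delta\alpha)\). Moreover, \(\E[|a_t(i)|;\,T\le t]\le\E[b_T;\,T\le t]\lesssim\delta\alpha\). Using \((|a_t(i)|-\alpha_t)^+\le2G_t\) again, we get
\[U_t=\alpha-\E[e_t;\,t<T]+O(\delta\alpha).\]
Now \(U_t\) is at least the mean of \(U_0,\ldots,U_{t-1}\), which is at least \(\alpha-C\delta\alpha n/t\) by (\ref{eq:budget}). This gives (\ref{eq:U}).
\end{proof}

Call a set \emph{monotone} if, for some point \(v\), it is closed under moving towards \(v\).

\begin{corollary}\label{cor:mono}
If \(\alpha-U_0\lesssim\delta\alpha\), then \(|A\Delta B|\lesssim\sqrt\epsilon|A|\) for some ball \(B\) with \(|B|=|A|\). In particular, this holds if \(A\) is monotone.
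\end{corollary}
\begin{proof}
By Lemma \ref{lem:profile}, \(M_n(\mu)-U_0\lesssim\delta\lambda\mu\), so \(D(A)\lesssim\delta\lambda^2n=\epsilon\). Also \(\lambda^2\le\epsilon\). Now apply Lemma \ref{lem:bary}. If \(A\) is monotone, then \(a_t(i)\) never changes sign, so \(U_0=U_{\lfloor n/2\rfloor}\), and (\ref{eq:U}) applies.
\end{proof}

In general, we must control the signs. Let \(\sigma_t(j)\in\{\pm1\}\) be the sign of \(a_t(j)\), taken to be \(+1\) at zero. Let \(N=\lfloor\tau_0n\rfloor\), where \(\tau_0\le1/4\) is an absolute constant, small enough for (\ref{eq:tau1}) and (\ref{eq:tau2}) below. Let \(J\) be the (unordered) set of the first \(N\) coordinates. By (\ref{eq:drift}), for each fixed order,
\begin{equation}\label{eq:tau1}
\E\alpha_{N\wedge T}\le(1+C/n)^N\alpha\le1.1\alpha .
\end{equation}

Given \((J,i)\), both \(a_N(i)\) and \(\omega=\P(N<T\mid J,i,z_J)\) are functions of \(z_J\). Let \(p\) and \(q\) be the functions \(\omega\,a_N(i)^+\) and \(\omega\,a_N(i)^-\), named so that \(q\) has the smaller mean, and put
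\[w=w(J,i)=\E[q\mid J,i]/\alpha .\]
Thus \(w\) is the weight of the less popular sign. By (\ref{eq:step}) and (\ref{eq:tau1}), \(w\le0.61\). Call a non-negative function of \((J,i)\) \emph{negligible} if its mean is \(O(\delta)\). The next lemma shows that a small minority is in fact negligible.

\begin{lemma}\label{lem:minority}
There is a negligible function \(\zeta\) such that \((1-|a_i(A)|/\alpha)^+\le2w+\zeta\). Moreover, for each fixed \(\kappa\in(0,1)\), the function \(w\mathbf 1_{\{w\le\mu^\kappa\}}\) is negligible, with an implied constant depending on \(\kappa\).
\end{lemma}
\begin{proof}
Write \(\E'\) and \(\P'\) for expectation and probability given \((J,i)\). Since \(a_i(A)=\E'a_N(i)\),
\begin{align*}
|a_i(A)|&\ge\E'[|a_N(i)|;\,N<T]-2w\alpha-\E'[b_T;\,T\le N]\\
&\ge\E'\alpha_{N\wedge T}-2w\alpha-\E'[b_T+\alpha_T;\,T\le N]-\E'\big[|\alpha_N-|a_N(i)||;\,N<T\big].
\end{align*}
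By Lemma \ref{lem:process}, the last two terms have mean \(O(\delta\alpha)\). By (\ref{eq:drift}) and (\ref{eq:budget}), so does \(|\E'\alpha_{N\wedge T}-\alpha|\). This proves the first claim.

Let \(t=\lceil\tau n\rceil\), where \(\tau=\tau(\kappa)>0\) is small. Put \(p_t=\E'[p\mid\F_t]\) and \(q_t=\E'[q\mid\F_t]\), and let
\[Y=\min\{p_t,q_t\}+\mathbf1_{\{t<T\}}(\alpha_t-|p_t-q_t|)^++\mathbf1_{\{T\le t\}}q_t .\]
The variables \(|p_t-q_t|\) and \(|a_t(i)|\) differ by at most \(\E[b_T;\,T\le N]\) in \(L^1\). Also \(\E(p_t+q_t)\le U_N\) and \(q_t\le b_t\). Hence Lemma \ref{lem:process} gives \(\E Y\lesssim\delta\alpha/\tau\). Observe that \(Y\ge q_t/4\) outside the event
\[\mathcal B=\{t<T,\ q_t>0.8\alpha_t\}.\]
Fix \((J,i)\) with \(0<w\le\mu^\kappa\), and let \(Q\) be the probability measure with density \(q/(w\alpha)\) with respect to \(\P'\). It suffices to prove that \(Q(\mathcal B)\le1/2\), since then \(w\alpha\le8\E'Y\).

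Put \(\ell=\frac12\log(0.8/w)\) and \(g=q_t/(w\alpha)\). Then \(\ell\ge0.13\) and \(\ell\gtrsim\log(1/w)\ge\kappa L\), and
\begin{equation}\label{eq:QB}
Q(\mathcal B)\le Q(g>e^\ell)+e^\ell\,\P'(t<T,\ \alpha_t<e^{-\ell}\alpha).
\end{equation}
As \(q\lesssim n^{-1/2}\), the density of \(Q\) is \(O(1/(w\mu))\), so its relative entropy is \(O(\ell/\kappa)\). This density depends only on \(z_J\). By Han's inequality \cite{han}, passing to a uniformly random \(t\)-subset of \(J\) retains on average at most a fraction \(t/N\) of the relative entropy. Thus \(k:=\E'[g\log g]\lesssim\tau\ell/\kappa\). By Pinsker's inequality,
\[\E'[g(\log g)^+]\le k+\E'(1-g)^+\le k+\sqrt k .\]
So the first term of (\ref{eq:QB}) is at most \((k+\sqrt k)/\ell\le1/4\), if \(\tau\) is small enough.

For the second term, let \(h_s=C_1/(\sqrt n\,\alpha_s)\), where \(C_1\) is a large absolute constant. For \(s<T\), Lemma \ref{lem:profile} gives \(\log h_s\gtrsim1+(x_s-(n-s)/2)^2/n\). By (\ref{eq:pascal}), Lemma \ref{lem:profile} and Taylor's theorem, given \(\F_s\) and the next coordinate,
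\[\alpha_{s+1}/\alpha_s=1\pm\rho+O(1/n),\qquad\rho^2\lesssim(\log h_s)/n,\]
where the sign is uniformly random. This ratio also lies in \([c,C]\). Hence, for \(0\le\theta\le30\),
\[\E'[(h_{s+1}/h_s)^\theta\mid\F_s]\le1+C_2(\log h_s)/n\le h_s^{C_2/n}.\]
Put \(\theta_s=30-C_2s/n\). Then \((h_s^{\theta_s})_{s\le t}\), stopped at \(T\), is a supermartingale. Since \(\log h_0\lesssim L\lesssim\ell/\kappa\), Markov's inequality gives
\[\P'(t<T,\ h_t>e^\ell h_0)\le h_0^{C_2t/n}e^{-\theta_t\ell}\le e^{-15\ell},\]
if \(\tau\) is small enough. So the second term of (\ref{eq:QB}) is at most \(e^{-14\ell}<1/4\).
\end{proof}

This is already enough when \(\mu\) is bounded away from 0. For small sets, we must also exclude large minorities. Suppose that \(\mu\le1/4\). Let \(\P^*\) and \(\E^*\) refer to the same process with \(z\) uniform in \(A\), so that \(\E^*X=\E[u_tX]/\mu\) if \(X\) is \(\F_t\)-measurable. Let \(T'\) be the smaller of \(T\) and the first time at which \(u_t\notin[\mu^2,\sqrt\mu]\). For \(t<T'\) with \(t\le N\), the measure \(u_t\) is moderate, and \(\alpha_t\asymp\lambda u_t\). Put
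\[\eta=\epsilon+\mu^{1/4},\qquad\eta_J=\P^*(T'\le N\mid J)+\frac1N\sum_{s<N}\E^*[D(A_s);\,s<T'\mid J].\]

\begin{lemma}\label{lem:mix}
Let \(t=\lfloor N/2\rfloor\).
\begin{enumerate}
\item \(\E\eta_J\lesssim\eta\), and \(\E^*[D(A_N);\,N<T']\lesssim\epsilon\).
\item \(\P^*(\sigma_t(i)\ne\sigma_N(i),\ N<T')\lesssim\delta\).
\item Fix \(J\), and let \(\Gamma\subset A\) with \(|\Gamma|=\gamma|A|\). Suppose that, under \(\P^*(\cdot\mid J)\), one can guess from \(\F_t\) whether \(z\in\Gamma\), with error probability \(\pi\). Then \(\min\{\gamma,1-\gamma\}\lesssim\pi+\eta_J\).
\end{enumerate}
\end{lemma}
\begin{proof}
Before time \(T'\), we have \(|a_s(j)|\lesssim\lambda u_s\). Hence
\begin{equation}\label{eq:tau2}
\E u_{N\wedge T'}^2\le(1+C\lambda^2)^N\mu^2\le\mu^{7/4}.
\end{equation}
So the \(\P^*\)-probability of stopping by time \(N\) with \(u_{T'}>\sqrt\mu\) is at most \(\mu^{1/4}\). That of stopping with \(u_{T'}<\mu^2\) is at most \(\mu\). In the remaining case, \(T'=T\) and \(\alpha_T\asymp\lambda u_T\), so (\ref{eq:budget}) bounds the probability by \(O(\delta)\). Next, for \(s<T'\), equation (\ref{eq:D}) and Lemma \ref{lem:profile} give \(u_sD(A_s)\lesssim\lambda n(e_s+\alpha_s/n)\). Therefore
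\[\E^*[D(A_s);\,s<T']\lesssim\frac L\alpha\,\E[e_s;\,s<T]+\frac Ln ,\]
and part 1 follows from Lemma \ref{lem:process}.

Since \(\E[\sigma_t(i)a_N(i)]=U_t\), we have
\[\E[|a_N(i)|;\,\sigma_t(i)\ne\sigma_N(i)]=\tfrac12(U_N-U_t)\lesssim\delta\alpha .\]
If \(N<T'\), then \(\lambda u_N\lesssim|a_N(i)|+|\alpha_N-|a_N(i)||\). So part 2 follows from (\ref{eq:U}).

For part 3, condition on \(J\) throughout, and let \(\gamma_s=\P^*(z\in\Gamma\mid\F_s)\). Suppose that \(s<t\wedge T'\) and \(0<\gamma_s<1\). Let \(\Gamma_s\) be the section of \(\Gamma\). If coordinate \(j\) is revealed next, then the expected decrease in \(H(\gamma_s)\) is the conditional mutual information between \(z_j\) and the event \(\{z\in\Gamma\}\). Bounding relative entropy by \(\chi^2\)-divergence, we see that this is at most
\[\frac{\gamma_s(1-\gamma_s)\big(m_j(\Gamma_s)-m_j(A_s\setminus\Gamma_s)\big)^2}{1-m_j(A_s)^2}.\]
Here \(|m_j(A_s)|=|a_s(j)|/u_s\le C\lambda\le1/2\), and \(j\) is uniform among at least \(N/2\) coordinates. So (\ref{eq:split}) shows that \(X_s=\E^*H(\gamma_{s\wedge T'})\) satisfies
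\[X_s-X_{s+1}\le\frac CN\big(X_s+\E^*[D(A_s);\,s<T']\big).\]
Iterating gives \(H(\gamma)\lesssim\E^*H(\gamma_t)+\eta_J\). We may assume that \(\pi\le1/2\), and then \(\E^*H(\gamma_t)\le H(\pi)\) by Fano's inequality. Part 3 follows, because \(H(x)\asymp x\log(1/x)\) on \((0,1/2]\).
\end{proof}

We are now ready to prove the stability theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant \(C\) with the following property. Let \(\delta\ge0\), and let \(A\subset\{0,1\}^n\) have measure \(\mu\in(0,1/2]\). If
\[|\partial_vA|\le(1+\delta)\min\{|\partial_vA'|:\ A'\subset\{0,1\}^n,\ |A'|=|A|\},\]
then there is a Hamming ball \(B\) with \(|B|=|A|\) and
\[|A\Delta B|\le C\sqrt{(\delta+1/n)\log(1/\mu)}\;|A|.\]
\end{theorem}
\begin{proof}
The claim is trivial unless \((\delta+1/n)\log(1/\mu)\) is less than a small constant. In that case, by Lemma \ref{lem:profile}, we may replace \(\delta\) by \(C(\delta+1/n)\) and assume (\ref{eq:setup}). We must find a ball with \(|A\Delta B|\lesssim\sqrt\epsilon|A|\).

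\medskip\noindent\emph{Case 1: \(\epsilon<\mu^{1/4}\).}
We will show that \(\alpha-U_0\lesssim\delta\alpha\). Let \(L_0\) be a large absolute constant. If \(L\le L_0\), take \(\kappa=0.4/L_0\). Then \(w\le0.61\le\mu^\kappa\) always, so the claim follows from Lemma \ref{lem:minority}.

Suppose that \(L>L_0\). Fix \((J,i)\), and let \(\Gamma=\{z\in A:\sigma_N(i)=1\}\) have size \(\gamma|A|\). We always have \(\alpha_N\lesssim\lambda(u_N+\mu^2)\): use Lemma \ref{lem:profile} if \(u_N\le1/2\), and \(\alpha_N\lesssim n^{-1/2}\) otherwise. By (\ref{eq:step}) and part 3 of Lemma \ref{lem:mix}, with the guess \(\sigma_t(i)\), it follows that
\[w\lesssim\min\{\gamma,1-\gamma\}+\mu\lesssim\pi(J,i)+\eta_J+\mu ,\]
where \(\pi(J,i)=\P^*(\sigma_t(i)\ne\sigma_N(i),\ N<T'\mid J,i)\). By part 2 of the same lemma, \(\pi\) is negligible.

Call \(J\) \emph{good} if \(\eta_J\le4\E\eta_J\), so that \(\eta_J\lesssim\mu^{1/4}\). If \(J\) is good and \(w>\mu^{1/8}\), then \(w\lesssim\pi(J,i)\), provided that \(L_0\) is large enough. Combining this with Lemma \ref{lem:minority} for \(\kappa=1/8\), we get
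\[\E\big[(\alpha-|a_i(A)|)^+;\ J\text{ is good}\big]\lesssim\delta\alpha .\]
For each value of \(i\), the set \(J\) is uniform among the \(N\)-sets avoiding \(i\), so it is good with probability at least \(1-\frac1{4(1-\tau_0)}\ge\frac12\). Hence \(\alpha-U_0\lesssim\delta\alpha\), and Corollary \ref{cor:mono} completes this case.

\medskip\noindent\emph{Case 2: \(\epsilon\ge\mu^{1/4}\).}
Now \(\mu\le1/4\) and \(\eta\le2\epsilon\). We will show that \(A\) is close to a monotone set whose boundary is no larger. Given \(J\), choose a set \(R\) by including each coordinate outside \(J\) independently with probability \(L/n\). Apply part 3 of Lemma \ref{lem:mix} to
\[\Gamma=\Big\{z\in A:\ \prod_{j\in R}\sigma_N(j)=1\Big\},\]
with the guess \(\prod_{j\in R}\sigma_t(j)\). By parts 1 and 2 and a union bound, the error probability has mean \(O(L\delta+\eta)\). So \(\E[\gamma(1-\gamma)]\lesssim\epsilon\).

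Two sign vectors which differ in \(k\) places have different products over \(R\) with probability \(\frac12(1-(1-2L/n)^k)\gtrsim\min\{1,kL/n\}\). Apply this to the vectors \(\sigma_N\) of two independent uniform points of \(A\), and then fix the best choice of the second point. We obtain, for each \(J\), a point \(v^J\in\{0,1\}^{[n]\setminus J}\) such that
\[\E^*\min\{1,kL/n\}\lesssim\epsilon,\qquad\text{where }k=\big|\{j\notin J:\ \sigma_N(j)\ne(-1)^{v^J_j}\}\big|.\]
If \(N<T'\), then \(|a_N(j)|\lesssim\lambda u_N\), so (\ref{eq:D}) gives \(D_{v^J}(A_N)\le D(A_N)+CkL/n\).

Form \(A^J\) from \(A\) by replacing each section obtained by fixing \(z_J\) with a closest ball of the same size and with centre \(v^J\). By Lemmas \ref{lem:bary} and \ref{lem:mix} and Cauchy--Schwarz,
\[\frac{\E|A\Delta A^J|}{|A|}\lesssim\P^*(T'\le N)+\lambda+\E^*\Big[\min\big\{1,D_{v^J}(A_N)\big\}^{1/2};\,N<T'\Big]\lesssim\sqrt\epsilon .\]
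By averaging, there are disjoint \(N\)-sets \(J,J'\) with \(|A\Delta A^J|+|A\Delta A^{J'}|\lesssim\sqrt\epsilon|A|\). Let \(v\) agree with \(v^J\) outside \(J\), and with \(v^{J'}\) on \(J\).

Recall that \emph{compressing} a set towards \(v\) in direction \(j\) replaces its section at \(z_j=v_j\) by the union of the two sections, and the other section by their intersection. This preserves size, and it increases neither the vertex-boundary of a set nor the symmetric difference of two sets. Compressing once in every direction produces a monotone set. Let \(\mathcal C\) be the composition of the compressions in the directions outside \(J\), and \(\mathcal C'\) that of the compressions in the directions in \(J\). Then \(\mathcal C\) fixes \(A^J\) and \(\mathcal C'\) fixes \(A^{J'}\), so
\[|\mathcal C\mathcal C'A\,\Delta\,A|\le|\mathcal C'A\,\Delta\,A|+|\mathcal CA\,\Delta\,A|\le2|A\Delta A^{J'}|+2|A\Delta A^J|\lesssim\sqrt\epsilon|A| .\]
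The set \(\mathcal C\mathcal C'A\) is monotone and satisfies (\ref{eq:setup}). Applying Corollary \ref{cor:mono} to it proves the theorem.
\end{proof}

By Lemma \ref{lem:deficit} and (\ref{eq:jensen}), every set of measure \(1/2\) has vertex-boundary of size at least \((1-O(1/n))\binom n{\lfloor n/2\rfloor}\). So we obtain the answer to the question of Keevash and Long.

\begin{corollary}
If \(|A|=2^{n-1}\) and \(|\partial_vA|\le(1+\delta)\binom n{\lfloor n/2\rfloor}\), where \(\delta\ge0\), then \(|A\Delta B|\le C\sqrt{\delta+1/n}\;2^n\) for some Hamming ball \(B\).
\end{corollary}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:main} is best possible, up to the constant, for \(C/n\le\delta\le c/\log(1/\mu)\). We use balls in fewer coordinates, in the manner of the `projected' balls of \cite{kl}. Let \(C\le g\le cn/L\), and let \(\mu\) be a multiple of \(2^{g-n}\). Take \(A=B_0\times\{0,1\}^g\), where \(B_0\subset\{0,1\}^{n-g}\) has measure \(\mu\) and minimal vertex-boundary. By (\ref{eq:pascal}) and Lemma \ref{lem:profile}, \(I_{d-1}(\mu)\le(1+C/d)I_d(\mu)\) for \(n-g<d\le n\). So \(A\) satisfies the hypothesis of the theorem with \(\delta=O(g/n)\).

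Let \(B\) be any ball of the same size, with centre \(0\), say, and let \(B'\) be its image under flipping the last \(g\) coordinates. This flip fixes \(A\), so \(|A\Delta B|\ge|B\Delta B'|/2\). By (\ref{eq:bin}), the layers \(r-\sqrt g\le|z|\le r-1\) contain at least \(c\lambda\sqrt g|A|\) points, all in \(B\). In each of these layers, the number of ones among the last \(g\) coordinates is hypergeometric, with mean at most \(g/2\) and variance of order \(g\). It is therefore less than \((g-\sqrt g)/2\) with probability at least \(c\), and then \(z\notin B'\). Hence \(|A\Delta B|\gtrsim\sqrt{gL/n}\,|A|\).
\end{remark}

\section{Conclusion and Open Problems}
We have determined, up to a constant factor, how far a set can be from a Hamming ball, given its measure and a relative excess \(\delta\ge C/n\) in its vertex-boundary. We made no attempt to optimise the constant, and the examples of Remark \ref{rem:sharp} suggest a more exact question.

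\begin{problem}
Among sets of measure \(1/2\) whose vertex-boundary is at most \(1+\delta\) times the minimum, are the sets \(B_0\times\{0,1\}^g\) asymptotically the furthest from a ball, as \(n\to\infty\) and then \(\delta\to0\)?
\end{problem}

Harper's theorem also shows that balls minimise the number of points at distance between \(1\) and \(t\) from a set, for every \(t\). The functions \(F_d\) are available for this problem too. However, a hypothesis at distance \(t\) gives much weaker control of the coefficients \(a_i(A)\) than Lemma \ref{lem:deficit} does.

\begin{problem}
Find the sharp analogue of Theorem \ref{thm:main} for \(t\)-neighbourhoods, uniformly in \(t\).
\end{problem}

Finally, once \(\delta\log(1/\mu)\) is a large constant, a union of several distant balls satisfies the hypothesis of Theorem \ref{thm:main}. For the edge-boundary, sets in the corresponding range are close to unions of boundedly many subcubes \cite{kledge,kelif}. It would be interesting to describe the sets whose vertex-boundary is within a factor \(1+K/\log(1/\mu)\) of the minimum, for fixed \(K\) and small \(\mu\).

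\end{document}
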